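\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}

\title{On Weak Lie $n$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weak Lie $n$-algebra, skew-symmetrization, $L_\infty$-algebra, positive characteristic}
\subjclass{Primary 17B55; Secondary 17B50, 17B56, 55U15}

\begin{document}

\begin{abstract}
A weak Lie $n$-algebra is an $n$-term complex with a bracket for which skew-symmetry and the Jacobi identity hold up to coherent homotopy. We find the exact range of the skew-symmetrization theorem, for all $n$ and over all fields. In odd characteristic $p$, a natural skew-symmetrization exists if and only if $n<p$; every weak Lie $n$-algebra has a semistrict model if and only if $n\le 2p-4$; and semistrict models are unique if and only if $n\le 2p-3$. In characteristic $2$ the three bounds are $n\le1$, $n\le1$ and $n\le2$. The cohomology classifying weak Lie $n$-algebras is compared with Chevalley--Eilenberg cohomology in all degrees, and the first discrepancy is computed. In particular, Roytenberg's skew-symmetrization of Lie 2-algebras extends to characteristic $3$, and his classifying group is determined over every field.
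\end{abstract}

\maketitle

\section{Introduction}

How much is lost by asking that the bracket of a Lie $n$-algebra be strictly skew-symmetric? The semistrict Lie 2-algebras of Baez and Crans \cite{BC} have this property, while the weak Lie 2-algebras of Roytenberg \cite{R} are skew-symmetric only up to a homotopy, the alternator. Roytenberg proved that, in characteristic other than $2$ and $3$, skew-symmetrization projects weak Lie 2-algebras onto semistrict ones, and he compared the cohomology theories classifying the two. Dehling \cite{D} defined and skew-symmetrized weak Lie 3-algebras, using a partial free resolution of the Koszul dual of the Lie operad. Borsten, Kim and Saemann \cite{BKS} treated a related structure on complexes of any length in characteristic zero. A complete resolution was constructed by Brantner, Campos and Nuiten \cite{BCN}, so Dehling's definition now makes sense for all $n$. We recall it in Section \ref{sec:def}. In characteristic zero, weak and semistrict algebras have the same homotopy theory \cite{H}, so what remains is a question about primes.

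Let $p$ be the characteristic of the ground field, and put
\[
e=2p-2\quad(p\text{ odd}),\qquad e=3\quad(p=2).
\]
In Sections \ref{sec:skew} and \ref{sec:inv} we show that the question has three answers, each of them sharp.
\begin{itemize}
\item A natural skew-symmetrization of weak Lie $n$-algebras exists if and only if $n<p$ (Theorem \ref{thm:natural}).
\item Every weak Lie $n$-algebra is equivalent to a semistrict one if and only if $n\le e-2$. In this range it is also equivalent to a strict one. For $n=e-1$, a single homology operation is the complete obstruction (Theorem \ref{thm:exist}).
\item Any two semistrict Lie $n$-algebras which are equivalent as weak ones are related by an $L_\infty$-quasi-isomorphism if and only if $n\le e-1$ (Theorem \ref{thm:unique}).
\end{itemize}
For $p=5$, for instance, the bounds are $4$, $6$ and $7$.

Section \ref{sec:class} deals with the cohomology that classifies weak Lie $n$-algebras with two nonzero terms. A spectral sequence relates it to Chevalley--Eilenberg cohomology in all degrees (Theorem \ref{thm:ss}). The two theories first differ in degree $e$, by a Frobenius twist of the Lie algebra. The difference is governed by an explicit transgression, which for odd $p$ is $\lambda^p\mapsto\lambda\wedge(d\lambda)^{p-1}$ (Theorem \ref{thm:five}).

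In the last section we return to the axioms of \cite{R}. We remove the factor $3$ from the denominators of the skew-symmetrization formula (Theorem \ref{thm:two}), and determine the classifying group over every field (Theorem \ref{thm:HL}). This also corrects one term in the exact sequence of \cite[Theorem 4.7]{R}.

Our method is the usual induction on arity, combined with the classical computation of the first homology of symmetric groups. The obstruction operation belongs to the kind studied for spectral Lie algebras by Behrens \cite{Be} and Kjaer \cite{Kj}, following Arone and Mahowald \cite{AM}. In particular, $2p-4$ is the degree of Kjaer's lowest operation on a class of degree zero, so the second bound is the one their computations suggest. Our proofs do not use those computations. Chevalley--Eilenberg complexes are used in that setting by Zhang \cite{Z}, and the parallel rectification problem for commutative algebras is studied by Flynn-Connolly \cite{FC}.

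\section{Weak Lie $n$-algebras and $EL_\infty$-algebras}\label{sec:def}

\subsection{Definitions}
We work over a field $\kk$ of characteristic $p$. Characteristic zero is included by reading $p=e=\infty$. Complexes are graded homologically, and $\Sigma$ denotes suspension. For operadic language we refer to \cite{LV}.

Choose a dg cooperad $\E$, with $\E(0)=0$ and $\E(1)=\kk$, and a morphism $\varepsilon$ from $\E$ to the cocommutative cooperad, such that each $\varepsilon:\E(m)\to\kk$ is a resolution of the trivial module by free $\kk S_m$-modules. The surjections cooperad of \cite[Theorem A.1]{BCN} has these properties, and we use no others. For a complex $V$, define the complexes
\[
B_m(V)=\E(m)\otimes_{S_m}V^{\otimes m},\qquad \Sym^m(V)=(V^{\otimes m})_{S_m},
\]
and let $K_m(V)$ be the kernel of the surjection $B_m(V)\to\Sym^m(V)$ induced by $\varepsilon$. We write $B(V)$ and $\Sym^+(V)$ for the sums over $m\ge1$. The functors $B_m$ preserve quasi-isomorphisms, since $\E(m)$ is free and bounded below. The space $B(V)$ is the cofree conilpotent $\E$-coalgebra on $V$.

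\begin{defn}
An \emph{$EL_\infty$-algebra} is a complex $L$ with a square-zero coderivation $D$ of degree $-1$ on $B(V)$, where $V=\Sigma L$, whose arity-preserving part is the differential of the complexes $B_m(V)$. It is a \emph{weak Lie $n$-algebra} if $L$ is concentrated in degrees $0,\dots,n-1$, that is, $V$ in degrees $1,\dots,n$. A \emph{morphism} is a map of dg coalgebras $F:B(V)\to B(V')$.
\end{defn}

We often name an algebra by $V$. The coderivation $D$ is determined by operations $\ell_m:B_m(V)\to V$, $m\ge2$, and a morphism $F$ by components $f_m:B_m(V)\to V'$, $m\ge1$. With $\partial$ the differential of $\Hom$-complexes, the defining equations are
\begin{align}
\partial\ell_m&=-\sum_{1<j<m}\ell_{m-j+1}\circ\ell_j,\label{eq:str}\\
\partial f_m&=f_1\ell_m-\ell'_mB_m(f_1)+R_m\qquad(m\ge2),\label{eq:mor}
\end{align}
together with $\partial f_1=0$. Here $\varphi\circ\chi$ is $\varphi$ composed with the coderivation extending $\chi$. The term $R_m$ is built from the $\ell_i,\ell'_i,f_i$ with $i<m$, and each of its summands contains some $f_i$ with $1<i<m$. If \eqref{eq:mor} holds in arities below $m$, its right side in arity $m$ is a $\partial$-cycle. This follows by applying $D'(-)+(-)D$ to $D'F-FD$.

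A morphism is \emph{strict} if $f_m=0$ for $m\ge2$, an \emph{isotopy} if $f_1=\id$, and a \emph{quasi-isomorphism} if $f_1$ is one. It is invertible whenever $f_1$ is. Two algebras are \emph{equivalent} if a chain of quasi-isomorphisms joins them. An algebra is \emph{skeletal} if the differential of $L$ is zero.

\begin{defn}
A map on $B_m(V)$ is \emph{symmetric} if it vanishes on $K_m(V)$. An algebra or morphism is \emph{semistrict} if all its components are symmetric. A semistrict algebra is \emph{strict} if $\ell_m=0$ for $m\ge3$.
\end{defn}

As $\varepsilon$ is a map of cooperads, the right side of \eqref{eq:str} and the term $R_m$ are symmetric whenever their ingredients are. Thus semistrict algebras and morphisms are precisely $L_\infty$-algebras and $L_\infty$-morphisms, described by $(\Sym^+(V),D)$.

\begin{rem}
As in \cite{R}, a Lie bracket is required to be skew-symmetric, not alternating. In characteristic $2$ the Chevalley--Eilenberg cochains are accordingly the symmetric multilinear maps, and $H^*(\g,M)$ denotes the commutative cohomology of \cite{LZ}.
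\end{rem}

\subsection{Changing one component}

\begin{lemma}\label{lem:moves}
Let $m\ge2$.
\begin{enumerate}
\item Given an algebra $V$ and $f:B_m(V)\to V$ of degree $0$, there is an isotopy to a structure with the same $\ell_i$ for $i<m$, and with $\ell_m-\partial f$ in place of $\ell_m$.
\item Given a morphism $F:V\to V'$ and $h:B_m(V)\to V'$ of degree $1$, there is a morphism with the same $f_i$ for $i<m$, and with $f_m+\partial h$ in place of $f_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), conjugate $D$ by the coalgebra automorphism with components $\id$ and $f$, and use \eqref{eq:mor}.

For (2), let $N$ be the acyclic complex $N_i=V'_{i+1}\oplus V'_i$ with $d(a,b)=(b-da,db)$, and give it zero operations. A morphism $V\to N$ is just a chain map $(B(V),D)\to N$. Extend $h$ by zero to $B(V)$. Then $(h,dh+hD)$ is such a chain map. It vanishes in arities below $m$ and equals $(h,\partial h)$ in arity $m$. Together with $F$ it gives a morphism $V\to V'\times N$.

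Next we construct a morphism $G:V'\times N\to V'$ which restricts to the identity of $V'$ and has $G_1(v,a,b)=v+b$. In arity $i\ge2$, the right side of \eqref{eq:mor} is a cycle vanishing on $B_i(V')$. The quotient $B_i(V'\oplus N)/B_i(V')$ is acyclic, so there is a solution $G_i$ vanishing on $B_i(V')$. The composite $V\to V'\times N\to V'$ is the required morphism.
\end{proof}

These changes may be made for $m=2,3,\dots$ in turn, since each arity is affected only finitely often. The next lemma is the familiar decomposition argument (cf.\ \cite{Ko}).

\begin{lemma}\label{lem:min}
Every $EL_\infty$-algebra $V$ admits quasi-isomorphisms $H\to V\to H$ with $H$ skeletal. If $V$ and $V'$ are equivalent, there is a quasi-isomorphism $V\to V'$.
\end{lemma}

\begin{proof}
Split the complex as $V=H\oplus N$, with zero differential on $H$ and $N$ acyclic. Then $\Hom(B_m(V),V)$ is the sum of $\Hom(B_m(H),H)$ and an acyclic complex. Suppose that the $\ell_i$ with $i<m$ lie in the first summand. By \eqref{eq:str}, the other component of $\ell_m$ is a cycle. It is therefore a boundary, and Lemma \ref{lem:moves}(1) removes it. Hence $V$ is isotopic to $H\times N$, with zero operations on $N$. A quasi-isomorphism between skeletal algebras is invertible, so equivalent algebras have isomorphic $H$. The second claim follows.
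\end{proof}

\begin{lemma}\label{lem:step}
Suppose that the $\ell_i$ are symmetric for $i<m$.
\begin{enumerate}
\item The operation $\ell_m$ restricts to a chain map $K_m(V)\to V$ of degree $-1$. If this map is zero on homology, an isotopy makes $\ell_m$ symmetric and leaves the lower operations unchanged.
\item Let $F:V\to V'$ be a morphism, with $\ell_i'$ and $f_i$ also symmetric for $i<m$. Then $\partial f_m=f_1\ell_m-\ell'_mB_m(f_1)$ on $K_m(V)$. If $\ell_m,\ell'_m$ are symmetric and the chain map $f_m|K_m(V)$ is zero on homology, then $f_m$ can be made symmetric without changing the lower components.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict \eqref{eq:str} and \eqref{eq:mor} to $K_m(V)$. Over a field, a chain map which is zero on homology is null-homotopic. Extend a null-homotopy linearly to $B_m(V)$ and apply Lemma \ref{lem:moves}.
\end{proof}

\subsection{The first homology of $K_m$}
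For a vector space $U$, let $U^{(1)}$ be its Frobenius twist. Linear maps out of $U^{(1)}$ are the additive maps $\varphi$ on $U$ with $\varphi(ax)=a^p\varphi(x)$. For $p<\infty$, the proof below shows that $H_{e-p}(S_p;\sgn)$ is one-dimensional. Fix $c\in\E(p)_{e-p}$ representing a generator. The \emph{total degree} of a class in $H_r(S_m;V^{\otimes m})$ is $r$ plus its degree in $V^{\otimes m}$.

\begin{lemma}\label{lem:sym}
Let $V$ be concentrated in positive degrees.
\begin{enumerate}
\item Disregard the differential of $V$. The groups $H_r(S_m;V^{\otimes m})$ with $r>0$ vanish in total degrees below $e$. In total degree $e$ they vanish unless $(m,r)=(p,e-p)$, where $v\mapsto c\otimes v^{\otimes p}$ identifies the group with $V_1^{(1)}$. In total degree $e+1$ they vanish for $0<r<e-p$.
\item The complex $K_m(V)$ is acyclic for $m<p$. For all $m$ it has no homology below degree $e$. The group $H_e(K_m(V))$ is zero for $m\ne p$, and for $m=p$ it is spanned by the cycles $c\otimes v^{\otimes p}$, $v\in V_1$.
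\end{enumerate}
\end{lemma}

\begin{proof}
Choose a homogeneous basis of $V$. By Shapiro's lemma and the K\"unneth formula, $H_*(S_m;V^{\otimes m})$ is a sum of tensor products of the analogous groups for single basis vectors. So consider one vector, of degree $q\ge1$. The total degree is $mq+r$, and higher homology requires $m\ge p$. For $p=2$ this gives $mq+r\ge3$, with equality only for $H_1(S_2;\kk)=\kk$.

For odd $p$, the conditions $r>0$ and $mq+r\le e+1$ force $q=1$ and $m<2p$. The coefficients are then $\sgn$, and the Sylow subgroup is the cyclic group $C_p$. Hence $H_r(S_m;\sgn)$ is a quotient of the coinvariants of $H_r(C_p;\kk)\otimes\sgn$ under $\mathbb F_p^\times$, and equals them for $m=p$. A generator $\gamma$ of $\mathbb F_p^\times$ is an odd permutation and acts on $H_r(C_p;\kk)=\kk$ by $\gamma^{\lceil r/2\rceil}$. The coinvariants are nonzero exactly when $\gamma^{\lceil r/2\rceil}=-1$, which first happens for $r=p-2=e-p$.

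Finally, the mixed terms of $(\sum a_iv_i)^{\otimes p}$ lie in modules induced from subgroups of order prime to $p$. These have no higher homology, so $v\mapsto c\otimes v^{\otimes p}$ is Frobenius-semilinear on homology. This proves (1).

For (2), filter $K_m(V)$ by the degree in $V^{\otimes m}$. The first page of the spectral sequence is $\bigoplus_{r>0}H_r(S_m;V^{\otimes m})$.
\end{proof}

\section{Skew-symmetrization}\label{sec:skew}

\begin{defn}
A \emph{skew-symmetrization} of weak Lie $n$-algebras is a rule which assigns to each of them a semistrict structure on the same complex, leaves semistrict structures unchanged, and takes strict morphisms to strict morphisms with the same underlying map.
\end{defn}

\begin{thm}\label{thm:natural}
A skew-symmetrization of weak Lie $n$-algebras exists if and only if $n<p$. In that case there is one, $SS$, given by universal multilinear formulas and equipped with natural isotopies $L\to SS(L)$. Conjugation by these makes $SS$ a projection functor onto the full subcategory of semistrict algebras.
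\end{thm}

\begin{proof}
Let $n<p$ and $2\le m\le n$, and suppose that the operations of arity below $m$ are symmetric. Since $m!$ is invertible, $\ker\varepsilon$ is an equivariantly contractible summand of $\E(m)$. Fix a contraction and extend it by zero to $\E(m)$. It induces a natural map $h:B_m(V)\to K_m(V)$ with $dh+hd=\id$ on $K_m(V)$. Put $f=-\ell_mh$. On $K_m(V)$ we have $d\ell_m=-\ell_md$, and so
\[
\partial f=\ell_m(dh+hd)=\ell_m .
\]
Thus the isotopy with components $\id$ and $f$ makes $\ell_m$ symmetric. It commutes with strict morphisms, and it is the identity if $\ell_m$ was already symmetric. Perform these steps for $m=2,\dots,n$.

Nothing needs to be done in arity $n+1$. Indeed, $\ell_{n+1}$ can be nonzero only in the bottom degree $n+1$ of $B_{n+1}(V)$. An element of $K_{n+1}(V)$ in that degree has the form $dy$ with $y\in K_{n+1}(V)$, and $\ell_{n+1}dy=-d\ell_{n+1}y=0$. The higher operations vanish for degree reasons.

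Now let $n\ge p$, and suppose that a skew-symmetrization exists. Let $P$ be the operad governing $EL_\infty$-algebras. It is nonnegatively graded, and as a graded operad it is free on free symmetric group modules. So each $P(p)_i$ is a free $\kk S_p$-module. Let $X$ be the free $P$-algebra on $x_1,\dots,x_p$ of degree $0$, divided by the elements of degree $\ge n$ and their boundaries. This is a weak Lie $n$-algebra, graded by multidegree in the $x_i$. Since $p-2<n-1$, the multilinear part of $X_{p-2}$ is $P(p)_{p-2}$.

Let $L$ be the semistrict algebra with basis $x_1,\dots,x_p$ in degree $0$ and $u$ in degree $p-2$, whose only nonzero brackets are $[x_{\sigma(1)},\dots,x_{\sigma(p)}]=\sgn(\sigma)u$. Declare $u$ multilinear. The strict morphism $\varphi:X\to L$ fixing the $x_i$ preserves multidegrees and is $S_p$-equivariant, with $u$ spanning the sign representation.

Let $y\in P(p)_{p-2}$ be the multilinear component of the skew-symmetrized bracket of $x_1,\dots,x_p$ in $X$. Naturality gives $\varphi(y)=u$ and $\sigma y=\sgn(\sigma)y$ for $\sigma\in S_p$. In a free module, such an element has the form $y=\sum_\sigma\sgn(\sigma)\sigma y'$. Hence $u=p!\,\varphi(y')=0$, a contradiction.
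\end{proof}

\begin{rem}
Averaging the top bracket over its arguments would divide by $(n+1)!$. The theorem says that the primes which must be inverted are exactly those dividing $n!$.
\end{rem}

\section{Homotopy invariance}\label{sec:inv}

We now drop the requirement that the semistrict structure be natural. From here on, all algebras $L$ are nonnegatively graded.

\subsection{The first obstruction}

\begin{prop}\label{prop:beta}
For $p<\infty$ there is a linear operation
\[
\beta:H_0(L)^{(1)}\longrightarrow H_{e-2}(L)
\]
which commutes with all morphisms and vanishes on semistrict algebras. If the $\ell_i$ are symmetric for $i<p$, then $\beta[v]$ is the class of $\ell_p(c\otimes v^{\otimes p})$, for $v\in V_1$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:step}(1) and \ref{lem:sym}(2), an isotopy makes the $\ell_i$ with $i<p$ symmetric. The formula then defines a linear map $b:V_1^{(1)}\to H_{e-1}(V)$.

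Let $F$ be a morphism between two algebras in this form. By Lemma \ref{lem:step}(2) we may make the $f_i$ with $i<p$ symmetric without changing $f_1$. The same lemma then shows that $f_1\ell_p$ and $\ell'_pB_p(f_1)$ are homotopic on $K_p(V)$. Thus $f_{1*}b(v)=b'(f_1v)$. Applied to isotopies, this shows that $b$ is independent of the initial choice, so that it is defined and natural for all algebras. Applied to the quasi-isomorphism $V\to H$ of Lemma \ref{lem:min}, it shows that $b(v)$ depends only on the class of $v$. Finally, $c\otimes v^{\otimes p}$ lies in $K_p(V)$, so $b$ vanishes on semistrict algebras.
\end{proof}

\subsection{Existence of semistrict models}

\begin{thm}\label{thm:exist}
The following are equivalent:
\begin{enumerate}
\item $n\le e-2$;
\item every weak Lie $n$-algebra is isotopic to a semistrict one;
\item every weak Lie $n$-algebra is equivalent to a strict one;
\item every weak Lie $n$-algebra is equivalent to a semistrict one.
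\end{enumerate}
For $n=e-1$, a weak Lie $n$-algebra is isotopic, or equivalent, to a semistrict one if and only if $\beta=0$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:step}(1) for $m=2,3,\dots$. The obstruction in arity $m$ consists of the maps $H_i(K_m(V))\to H_{i-1}(V)$. The source vanishes for $i<e$, and the target for $i>n+1$. This proves (1)$\Rightarrow$(2). If $n=e-1$, only $i=e$ and $m=p$ remain, and by Lemma \ref{lem:sym}(2) the obstruction there is $\beta$. With Proposition \ref{prop:beta}, this gives the last assertion.

Each of (2) and (3) implies (4). Suppose that $n\ge e-1$, and let $V$ have basis $v,u$ in degrees $1$ and $e-1$. Choose a cocycle $\ell_p:B_p(\kk v)\to\kk u$ with $\ell_p(c\otimes v^{\otimes p})=u$. Extend it by zero on tensors containing $u$, and let all other operations vanish. Then \eqref{eq:str} holds and $\beta\neq0$. Hence (4)$\Rightarrow$(1).

It remains to prove (1)$\Rightarrow$(3). For $p=2$ we have $n=1$ and there is nothing to prove, so let $p>2$. We use Quillen's cobar construction \cite{Q}. Through $\varepsilon$, the coalgebra $B(V)$ is cocommutative. Let $Y$ be the Lie subalgebra of the tensor algebra on $\Sigma^{-1}B(V)$ generated by $\Sigma^{-1}B(V)$, with the cobar differential. The inclusion $B(V)\to\Sigma Y$ is the universal twisting morphism, so it defines a morphism $F:V\to\Sigma Y$. We claim that
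\begin{equation}\label{eq:claim}
H_i(\Sigma Y/V)=0\qquad\text{for }i<e.
\end{equation}
Granting this, $f_1$ is an isomorphism on $H_i$ for $i\le e-2$. The composite $L\to Y/(Y_{\ge n}+dY_n)$ is then a quasi-isomorphism to a strict Lie $n$-algebra.

To prove \eqref{eq:claim}, define the \emph{weight} in $Y$ as the number of factors from $V$. The part of the differential coming from the $\ell_m$ lowers the weight, and the rest preserves it. By filtering, we may assume that all $\ell_m$ vanish, so that everything is graded by weight. Consider the surjective chain maps
\[
B(\Sigma Y)\longrightarrow\Sym^+(\Sigma Y)\longrightarrow\Sigma(Y/[Y,Y])=B(V),
\]
whose composite is left inverse to $F$.

The kernel of the first map has no homology below degree $e$, by Lemma \ref{lem:sym}(2) and the arity filtration. The same holds for the second map. To see this, filter by the degree in $Y$, which leaves only the Chevalley--Eilenberg differential of the graded Lie algebra $Y$. The Chevalley--Eilenberg complex formed with divided powers computes $\mathrm{Tor}^{UY}(\kk,\kk)$ \cite{M}. As $UY$ is a tensor algebra, its reduced homology is the space of generators. Symmetric and divided powers of $\Sigma Y$ agree in degrees below $2p$, which gives the assertion. Consequently, $\operatorname{coker}F$ has no homology below degree $e$.

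Filter $\operatorname{coker}F$ by arity. The graded pieces are $B_j(\Sigma Y)/B_j(V)$, and the piece with $j=1$ is the subcomplex $\Sigma Y/V$. Assume \eqref{eq:claim} in weights below $m$. For $j\ge2$, the weight $m$ part of the $j$th piece is obtained by applying $\E(j)\otimes_{S_j}-$ to a sum of tensor products of weight components of $\Sigma Y$. In each product, some factor has weight between $2$ and $m-1$, and so has no homology below degree $e$. The other factors lie in positive degrees. These pieces therefore have no homology in degrees $\le e$, and the long exact sequence gives \eqref{eq:claim} in weight $m$.
\end{proof}

\subsection{Uniqueness of semistrict models}\label{sub:kappa}
We begin with a construction, for $p<\infty$, which will be used again in Section \ref{sec:class}. Let $A$ be the acyclic complex with basis $v,w$ in degrees $1,2$ and $dw=v$. Regard it as a (suspended) algebra with zero operations. In degree $e+1$, the complex $\Sym^p(A)$ is spanned by $w^{p-1}v$ if $p$ is odd, and by $w^2$ if $p=2$. Let $\psi$ be the functional dual to this monomial. The monomial is a cycle, and it is not a boundary because $d(w^p)=0$. So $\psi$ is a cocycle which is not a coboundary.

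Let $\g$ be a Lie algebra and $\lambda\in\g^*$. The formulas
\[
x\longmapsto\lambda(x)v,\qquad xy\longmapsto\lambda(\ell_2(xy))w
\]
define a chain map $\Sym^+(\Sigma\g)\to A$, by the Jacobi identity. Hence they define a semistrict morphism $G_\lambda:\Sigma\g\to A$. Put $\kappa(\lambda)=\psi G_\lambda$. This is a Chevalley--Eilenberg cocycle of degree $e+1$, given by a sum over the partitions of its arguments into $p$ blocks of size at most two. For odd $p$, since $(p-1)!=-1$,
\begin{equation}\label{eq:kodd}
\kappa(\lambda)=\pm\,\lambda\wedge(d\lambda)^{p-1}.
\end{equation}
This is the Chern--Simons form of the invariant polynomial $\lambda^p$. For $p=2$,
\begin{equation}\label{eq:keven}
\kappa(\lambda)(x,y,z,t)=\lambda[x,y]\,\lambda[z,t]+\lambda[x,z]\,\lambda[y,t]+\lambda[x,t]\,\lambda[y,z].
\end{equation}

\begin{example}\label{ex:heis}
For odd $p$, let $\g$ be the Heisenberg algebra of dimension $2p-1$, and let $\lambda$ be dual to the central basis vector. The product of all basis vectors is a cycle on which $\kappa(\lambda)$ takes the value $\pm1$. For $p=2$, let $\g$ have basis $x,z$, with $z=[x,x]$ central, and let $\lambda$ be dual to $z$. Then $D(x^4)=6zx^2=0$ and $\kappa(\lambda)(x^4)=3=1$. In both cases $\kappa(\lambda)$ is not a coboundary.
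\end{example}

\begin{thm}\label{thm:unique}
The following are equivalent:
\begin{enumerate}
\item $n\le e-1$;
\item whenever semistrict Lie $n$-algebras $L,L'$ are equivalent as weak algebras, there is a semistrict quasi-isomorphism $L\to L'$;
\item whenever there is a semistrict quasi-isomorphism $L\to L'$ of semistrict Lie $n$-algebras, there is also one $L'\to L$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), and let $L,L'$ be as in (2). Lemma \ref{lem:min} gives a quasi-isomorphism $F:V\to V'$. The homology of $K_m(V)$ lies in degrees $\ge e$, and that of $V'$ in degrees $\le n<e$. So Lemma \ref{lem:step}(2) makes the $f_m$ symmetric one after another. This proves (2), which clearly implies (3).

Let $n\ge e$. Given a semistrict algebra $U$ and a cocycle $\chi$ of degree $e+1$ on $(\Sym^+(U),D)$, let $U_\chi$ be the central extension obtained by adding a vector $u$ of degree $e$ to $U$, and adding $\chi u$ to the operations. Take $\g$ and $\lambda$ from Example \ref{ex:heis}, and put $W=(\Sigma\g\times A)_\psi$. The morphisms $(\id,G_0)$ and $(\id,G_\lambda)$ from $\Sigma\g$ to $\Sigma\g\times A$ pull $\psi$ back to $0$ and $\kappa(\lambda)$, respectively. They therefore extend to semistrict quasi-isomorphisms of Lie $n$-algebras
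\[
(\Sigma\g)_0\longrightarrow W\longleftarrow(\Sigma\g)_{\kappa(\lambda)}.
\]
If (3) held, the two skeletal algebras at the ends would be isomorphic as $L_\infty$-algebras. Such an isomorphism preserves the line $\kk u$. But in the complex $(\Sym^+,D)$, the vector $u$ is a boundary for $(\Sigma\g)_{\kappa(\lambda)}$, by Example \ref{ex:heis}, and is not a boundary for $(\Sigma\g)_0$.
\end{proof}

\begin{rem}
In particular, for $n\ge e$ a semistrict Lie $n$-algebra can have two skeletal models which are not $L_\infty$-isomorphic. By Lemma \ref{lem:min}, they become isomorphic once weak morphisms are allowed.
\end{rem}

\section{Classification}\label{sec:class}

Let $\g$ be a Lie algebra and $M$ a $\g$-module. Define a \emph{weak $q$-cochain} to be a linear map $B(\Sigma\g)_q\to M$ if $q\ge1$, and an element of $M$ if $q=0$. For $q\ge1$, the differential is the commutator with the coderivation $D$ of the semidirect product $\g\ltimes M$:
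\[
\delta\varphi=\partial\varphi+\ell_2\circ\varphi-(-1)^{|\varphi|}\varphi\circ\ell_2 .
\]
For $q=0$ it is the Chevalley--Eilenberg differential. Denote the cohomology by $HE^*(\g,M)$. The symmetric cochains form the Chevalley--Eilenberg complex, so there is a natural map $H^*(\g,M)\to HE^*(\g,M)$.

\begin{prop}\label{prop:class}
For $n\ge2$, the equivalence classes of skeletal weak Lie $n$-algebras concentrated in degrees $0$ and $n-1$ correspond to the isomorphism classes of triples $(\g,M,\xi)$ with $\xi\in HE^{n+1}(\g,M)$.
\end{prop}

\begin{proof}
Here $V=\Sigma\g\oplus\Sigma^nM$. For degree reasons, the operations are a bracket on $\g$, a pairing of $\g$ with $M$, and a weak $(n+1)$-cochain $\chi$. Equation \eqref{eq:str} says that these are a Lie bracket, an action and a cocycle. By Lemma \ref{lem:min}, equivalent skeletal algebras are isomorphic. An isomorphism consists of an isomorphism of pairs $(\g,M)$ and a weak $n$-cochain $f$. When the former is the identity, \eqref{eq:mor} reads $\chi-\chi'=\delta f$.
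\end{proof}

We now compare the two theories. Put $V=\Sigma\g$ and
\[
\HH=\bigoplus_{m,r\ge0}H_r(S_m;V^{\otimes m}).
\]
This is a bigraded commutative Hopf algebra. Its product is corestriction, its coproduct is transfer, and their compatibility is the double coset formula. The part with $r=0$ is $\Sym(V)$, which is both a Hopf subalgebra and a quotient. Let $\rho:\HH\to\HH\otimes\Sym(V)$ be the resulting coaction, and put $T=\{a:\rho(a)=a\otimes1\}$. By the fundamental theorem on Hopf modules \cite[Theorem 4.1.1]{Sw}, multiplication is an isomorphism
\begin{equation}\label{eq:hopf}
T\otimes\Sym(V)\cong\HH .
\end{equation}
The bigraded space $T$ depends only on the vector space $\g$. It can be described by Dyer--Lashof operations \cite{CLM}. We need only the following consequence of Lemma \ref{lem:sym}: in total degrees $\le e$, it consists of $T_{0,0}=\kk$ and $T_{p,e-p}=\g^{(1)}$.

\begin{thm}\label{thm:ss}
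There is a first quadrant spectral sequence
\[
E_2^{m,r}=\bigoplus_{a}\Hom\bigl(T_{a,r},H^{m-a}(\g,M)\bigr)\Longrightarrow HE^{m+r}(\g,M)
\]
whose edge map is $H^*(\g,M)\to HE^*(\g,M)$. If $H^i(\g,M)=0$ for $i<t$, the edge map is an isomorphism in degrees below $e+t$. In particular, $HE^*(\g,M)$ vanishes if and only if $H^*(\g,M)$ does.
\end{thm}

\begin{proof}
The weak cochains form a bicomplex, graded by the arity $m$ and the degree $r$ in $\E(m)$. Taking cohomology for $\partial$ gives $E_1=\Hom(\HH,M)$.

The remaining differential uses the decomposition maps from $\E(m)$ to $\E(m-1)\otimes\E(2)$ and to $\E(2)\otimes\E(m-1)$, followed by $\varepsilon$ on the binary factor. These are maps of resolutions of $\kk$, equivariant for $S_{m-2}\times S_2$ and $S_{m-1}$ respectively. So they induce the standard maps in group homology. The sums over choices of arguments, which occur in a coderivation, give the transfers to these subgroups. Therefore $d_1$ has two terms. One is the component $\HH\to\HH\otimes\Sym^2(V)$ of $\rho$, followed by the bracket and the product of $\HH$. The other is the component $\HH\to\HH\otimes V$ of $\rho$, followed by the action on $M$.

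Since $\rho$ is an algebra map and is trivial on $T$, both terms act only on the factor $\Sym(V)$ in \eqref{eq:hopf}. There they give the Chevalley--Eilenberg differential. This identifies $E_2$. Under the stated hypothesis, its terms with $r>0$ have total degree at least $e+t$, and the other assertions follow.
\end{proof}

Choose a basis of $\g$, with coordinate functions $\lambda_i$. A linear map $\varphi:\g^{(1)}\to M^\g$ can be written uniquely as $\varphi(x)=\sum_i\lambda_i(x)^pm_i$ with $m_i\in M^\g$. Define
\[
\tau(\varphi)=\Bigl[\sum_i\kappa(\lambda_i)\,m_i\Bigr]\in H^{e+1}(\g,M).
\]
Here and below, such sums are finite on each chain.

\begin{thm}\label{thm:five}
For $p<\infty$ we have $H^q(\g,M)\cong HE^q(\g,M)$ for $q<e$, and there is an exact sequence
\begin{multline*}
0\longrightarrow H^e(\g,M)\longrightarrow HE^e(\g,M)\stackrel{\beta}{\longrightarrow}\Hom(\g^{(1)},M^\g)\\
\stackrel{\tau}{\longrightarrow}H^{e+1}(\g,M)\longrightarrow HE^{e+1}(\g,M).
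\end{multline*}
\end{thm}

\begin{proof}
In total degrees $\le e$, the only term of $E_2$ with $r>0$ is $E_2^{p,e-p}=\Hom(\g^{(1)},M^\g)$. By Lemma \ref{lem:sym}(1), the only differential it can support lands in the bottom row. This gives the exact sequence, with that differential in place of $\tau$. The map out of $HE^e$ takes a cocycle vanishing in arities below $p$ and evaluates it on the elements $c\otimes x^{\otimes p}$. It is thus the operation $\beta$ of the corresponding Lie $(e-1)$-algebra.

To compute the differential, pull the cocycle $\psi$ of \S\ref{sub:kappa} back to $B_p(A)$. This complex is acyclic, so $\psi=bd$ for a functional $b$ of degree $e$. The restriction of $b$ to $K_p(A)$ is a cocycle. It is not a coboundary, for otherwise $b$ could be chosen symmetric, and $\psi$ would be a coboundary on $\Sym^p(A)$. By Lemma \ref{lem:sym}(2), the constant $\gamma=b(c\otimes v^{\otimes p})$ is therefore nonzero.

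Extend $b$ by zero to $B(A)$, and consider the weak cochain $\sum_i(bG_{\lambda_i})\,m_i$. It vanishes in arities below $p$, and its value on $c\otimes x^{\otimes p}$ is $\gamma\varphi(x)$. Since the $m_i$ are invariant and the $G_{\lambda_i}$ are chain maps, its coboundary is
\[
\pm\sum_i(\psi G_{\lambda_i})\,m_i=\pm\sum_i\kappa(\lambda_i)\,m_i .
\]
The differential is thus $\pm\gamma^{-1}\tau$.
\end{proof}

\begin{example}
For abelian $\g\ne0$ and trivial $M\ne0$, the map $\tau$ is zero, so $H^e\to HE^e$ is not surjective. For the algebras of Example \ref{ex:heis} and $M=\kk$, the map $\tau$ is nonzero, so $H^{e+1}\to HE^{e+1}$ is not injective. For odd $p$, the class which dies is the volume form of the Heisenberg algebra.
\end{example}

\begin{rem}
We have not computed the later differentials of the spectral sequence, and for $n\ge e$ we give no complete criterion for an individual algebra to have a semistrict model. We also leave open whether, for $n\ge e$, equivalent semistrict algebras are always joined by a \emph{chain} of semistrict quasi-isomorphisms.
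\end{rem}

\section{Applications to Lie 2-algebras}\label{sec:two}

The Lie 2-algebras of \cite{R} are slightly more general than those above, since the alternator need not be symmetric. We treat them directly from their axioms, so that no comparison of definitions is needed.

Such an algebra is a complex $d:L_1\to L_0$ with a bracket which is a chain map, an alternator $s:L_0^{\otimes2}\to L_1$, and a Jacobiator $j:L_0^{\otimes3}\to L_1$. The Jacobiator is a homotopy for the Leibniz identity and satisfies the Loday--Pirashvili cocycle equation $\delta j=0$. The axioms involving $s$ are
\begin{gather}
[x,y]+[y,x]=ds(x,y),\qquad [a,y]+[y,a]=s(da,y)=s(y,da),\label{eq:a0}\\
j(x,y,z)+j(y,x,z)=-[s(x,y),z],\label{eq:a1}\\
j(x,y,z)+j(x,z,y)=[x,s(y,z)]-s([x,y],z)-s(y,[x,z]),\label{eq:a2}\\
s(x,[y,z])=s([y,z],x),\label{eq:a3}
\end{gather}
for $x,y,z\in L_0$ and $a\in L_1$. Write $s^t(x,y)=s(y,x)$. As noted in \cite{R}, these equations imply that $s-s^t$ takes values which are killed by $d$ and by brackets on either side. They also imply that $s-s^t$ vanishes when one argument is a bracket or a boundary.

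Any bilinear $f:L_0^{\otimes2}\to L_1$ defines a natural isomorphism from the bracket to a new bracket, $[x,y]'=[x,y]+df(x,y)$, with $[a,y]'=[a,y]+f(da,y)$ and $[y,a]'=[y,a]+f(y,da)$. Transporting the structure along it gives an isomorphic Lie 2-algebra, with $s'=s+f+f^t$ and
\begin{equation}\label{eq:transport}
\begin{split}
j'(x,y,z)={}&j(x,y,z)+[x,f(y,z)]'-[y,f(x,z)]'-[f(x,y),z]'\\
&-f([x,y],z)-f(y,[x,z])+f(x,[y,z]).
\end{split}
\end{equation}

\subsection{Skew-symmetrization without thirds}

\begin{thm}\label{thm:two}
Let $p\ne2$, and put $s^+=\frac12(s+s^t)$. The skew-symmetrized bracket $\{\cdot,\cdot\}$ and the Jacobiator
\begin{align*}
\{x,y,z\}=j(x,y,z)-\tfrac12\bigl(&\{x,s^+(y,z)\}-\{y,s^+(x,z)\}-\{s^+(x,y),z\}\\
&-s^+([x,y],z)-s^+(y,[x,z])+s^+(x,[y,z])\bigr)
\end{align*}
define a projection 2-functor onto semistrict Lie 2-algebras. For $p\ne3$ this is the structure of \cite[Theorem 3.2]{R}.
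\end{thm}

\begin{proof}
By the properties of $s-s^t$, replacing $s$ by $s^+$ preserves the axioms. It also preserves morphisms and 2-morphisms. Indeed, the only condition on these that involves alternators equates their difference with a symmetric form $f+f^t$. Now transport the structure along $f=-\frac12s^+$. The new alternator is zero, the new bracket is $\{\cdot,\cdot\}$ by \eqref{eq:a0}, and \eqref{eq:transport} is the stated formula. Conjugating morphisms and 2-morphisms by these isomorphisms gives a 2-functor, which is the identity on semistrict algebras.

By \eqref{eq:a1} and \eqref{eq:a2}, the new Jacobiator is skew-symmetric. If $p\ne3$, it therefore equals its own signed average over $S_3$. Under this average the first three terms in the parentheses vanish. By \eqref{eq:a3}, the last three contribute $-1$, $+1$ and $+1$ times the average of $s([x,y],z)$. The result is
\[
\frac16\sum_{\sigma}\sgn(\sigma)\,j(x_{\sigma(1)},x_{\sigma(2)},x_{\sigma(3)})-\frac1{12}\sum_\sigma\sgn(\sigma)\,s([x_{\sigma(1)},x_{\sigma(2)}],x_{\sigma(3)}),
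\]
which is the formula of \cite{R}.
\end{proof}

\begin{rem}
This accounts for the coefficient $\frac1{12}$, whose origin was left open in \cite{R}. It is the product of the $\frac12$ in the isomorphism and the $\frac16$ of an average which can be omitted.
\end{rem}

\subsection{The classifying group}
By \cite[Theorem 4.5]{R}, skeletal Lie 2-algebras with $L_0=\g$ and $L_1=M$ are classified by the group $HL^3_{\mathrm{Lie}}(\g,M)$. It consists of the pairs $(s,j)$ satisfying $\delta j=0$ and \eqref{eq:a1}--\eqref{eq:a3}, modulo the pairs $(f+f^t,\delta f)$. Let $HL^3_{\mathrm{sym}}(\g,M)$ be the subgroup on which $s$ is symmetric, and put $\mathfrak a=\g/[\g,\g]$.

\begin{thm}\label{thm:HL}
Over any field, the map $(s,j)\mapsto s-s^t$ gives an exact sequence
\[
0\longrightarrow HL^3_{\mathrm{sym}}(\g,M)\longrightarrow HL^3_{\mathrm{Lie}}(\g,M)\longrightarrow\Hom(\wedge^2\mathfrak a,M^\g)\longrightarrow0.
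\]
If $p\ne2$, then $HL^3_{\mathrm{sym}}(\g,M)=H^3(\g,M)$. If $p=2$, the diagonal $x\mapsto s(x,x)$ gives an exact sequence
\[
0\longrightarrow H^3(\g,M)\longrightarrow HL^3_{\mathrm{sym}}(\g,M)\longrightarrow\Hom(\g^{(1)},M^\g)\stackrel{\tau}{\longrightarrow}H^4(\g,M).
\]
\end{thm}

\begin{proof}
The form $s-s^t$ is alternating, descends to $\mathfrak a$, has invariant values, and vanishes on coboundaries. Conversely, every alternating form $\mathfrak a^{\otimes2}\to M^\g$ can be written as $b-b^t$ with $b:\mathfrak a^{\otimes2}\to M^\g$, by ordering a basis. The pair $(b,0)$ is then a cocycle. This proves the first sequence.

A pair $(0,j)$ is a cocycle exactly when $j$ is a Chevalley--Eilenberg cocycle. It is a coboundary exactly when $j=\delta f$ with $f+f^t=0$. So $H^3(\g,M)$ embeds as the set of classes for which $s$ has the form $f+f^t$. For $p\ne2$ these are all classes with symmetric $s$. For $p=2$ they are those whose diagonal vanishes.

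Let $p=2$. The diagonal of a symmetric $s$ is Frobenius-semilinear, and it has invariant values by \eqref{eq:a1} with $x=y$. Given $\varphi(x)=\sum_i\lambda_i(x)^2m_i$ with $m_i\in M^\g$, put
\[
s_0(x,y)=\sum_i\lambda_i(x)\lambda_i(y)\,m_i,\qquad j_0(x,y,z)=\sum_i\lambda_i[x,y]\,\lambda_i(z)\,m_i .
\]
This pair satisfies \eqref{eq:a1}--\eqref{eq:a3}, and $s_0$ has diagonal $\varphi$. As the values are invariant,
\begin{align*}
\delta j_0(x,y,z,t)={}&j_0([x,y],z,t)+j_0(y,[x,z],t)+j_0(x,[y,z],t)\\
&+j_0(y,z,[x,t])+j_0(x,z,[y,t])+j_0(x,y,[z,t]).
\end{align*}
The first line vanishes by the Jacobi identity, and the second is $\sum_i\kappa(\lambda_i)m_i$ by \eqref{eq:keven}. Any cocycle with symmetric alternator and diagonal $\varphi$ is cohomologous to a pair $(s_0,j_0+j_1)$. Such a pair is a cocycle exactly when $j_1$ is symmetric and $\delta j_1=\delta j_0$. So a cocycle with diagonal $\varphi$ exists if and only if $\tau(\varphi)=0$.
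\end{proof}

\begin{rem}
In \cite[Theorem 4.7]{R} the extra term is given as $\Hom(\wedge^2\mathfrak a,M)$. This is correct for trivial $M$, but in general $M$ must be replaced by $M^\g$. For example, let $p\ne2$, let $\g$ be abelian of dimension two, and let $M$ be one-dimensional and nontrivial. Then $HL^3_{\mathrm{Lie}}(\g,M)=0$, whereas $\Hom(\wedge^2\mathfrak a,M)=\kk$.
\end{rem}

\end{document}
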